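# Minimal degrees need only Σ₁ induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove in $I\Sigma_1$ that there is a minimal Turing degree below $\mathbf 0'$, and in fact a superlow one. The proof is a bounded-injury construction that uses neither $e$-states nor nested splitting trees. In contrast, over $B\Sigma_2$, nonzero hyperimmune-free degrees cannot exist without $\Sigma_2$ induction. Moreover, $\mathsf{WWKL}_0+B\Sigma^0_2+\neg I\Sigma^0_2$ proves that 1-generics exist, and hence proves the finite intersection principle FIP. It follows that the first-order part of $\mathsf{WKL}_0+B\Sigma^0_2+\neg\mathrm{FIP}$ is exactly $I\Sigma_2$.

## 1. Introduction

The finite intersection principle FIP says that every nontrivial countable family of sets has a maximal subfamily with the finite intersection property. Cholak, Downey and Igusa [CDI] proved that over $\mathsf{RCA}_0$ it is equivalent to 1-GEN, the existence of a 1-generic relative to every set. Their argument for the pairwise version 2IP used $\Sigma^0_2$ induction, which Cintioli [Ci] has recently removed.

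The position of these principles also depends on two negative results.

* A hyperimmune degree need not solve FIP [DDGT]. The reason is the theorem of Spector [Sp] and Sacks [Sa] that there is a **minimal degree** below $\mathbf 0'$.
* Weak König's lemma does not imply FIP [DM]. The reason is the existence of **hyperimmune-free degrees** [MM, JS].

We determine whether $\Sigma_2$ induction can be removed from these two classical theorems. The answers are opposite.

### Previous results

The induction needed for many basic degree constructions is well understood; see the survey [CLY]. The Friedberg–Muchnik theorem holds in $B\Sigma_1+\exp$ [CM], Sacks splitting in $I\Sigma_1$ [My], and Sacks density in $B\Sigma_2$ [GMS]. Robinson splitting over a superlow degree was recently proved in $I\Sigma_1$ [LPS].

For minimal degrees, the usual proofs use $I\Sigma_2$ to show that the first $e$ nested splitting trees settle. To my knowledge, it has remained open whether $I\Sigma_1$, or even $B\Sigma_2$, suffices. Forcing externally over a countable model does not answer the question, since it does not give a definable set. The question is the arithmetical counterpart of the minimal $\alpha$-degree problem, where the theorems of Shore [Sh] and Maass [Ma] also need hypotheses at the $\Sigma_2$ level.

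For hyperimmune-free degrees, Freund and Uftring [FU] showed that every countable model of $\mathsf{RCA}_0$ has a hyperimmune-free extension to a model of $\mathsf{WKL}_0$ with the same first-order part.

### New results

**Theorem A.** *$I\Sigma_1$ proves that there is a superlow set of minimal Turing degree. More precisely, there is a fixed primitive recursive approximation which, in every model $M$ of $I\Sigma_1$, converges to a set $A$ such that:*

1. *$(M,A)$ satisfies $I\Sigma_1(A)$;*
2. *$A$ is not computable, and for every $B\le_T A$, either $B$ is computable or $A\le_T B$;*
3. *$A'$ has a computable approximation with a primitive recursive bound on the number of changes.*

*For $k\ge2$, if $M$ satisfies $B\Sigma_k$ or $I\Sigma_k$, then it satisfies the same scheme relative to $A$.*

**Theorem B** ($\mathsf{RCA}_0+B\Sigma^0_2$). *Suppose that $\Sigma_2(X)$ induction fails.*

*(a) If $Y\not\le_T X$, then $X\oplus Y$ computes a function that no $X$-computable function dominates.*

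*(b) There is an $X$-computable binary tree of positive measure such that, for each path $Y$, the set $X\oplus Y$ computes a 1-generic relative to $X$.*

**Corollary C.** *For a countable model $M$ of $B\Sigma_2$, the following are equivalent.*

1. *$M\models I\Sigma_2$.*
2. *There is a noncomputable $Y\subseteq M$ of hyperimmune-free degree with $(M,Y)\models B\Sigma_2(Y)$.*
3. *$M$ is the first-order part of a model of $\mathsf{WKL}_0+B\Sigma^0_2+\neg\mathrm{FIP}$.*

Theorem A is the main result. Its proof uses Spector's dichotomy between splitting and computing, in the full-approximation style of Yates [Ya]. Widely branching trees appear in the minimal degree construction of Kumabe and Lewis [KL]. The new ingredient is a locking rule, combined with a counting argument, which removes the need for any requirement to guess the outcome of another.

The proof of Theorem B uses dynamically chosen blocks of requirements, as in Shore's blocking method (see [My]). Its use of random bits to decide when to wait is related to Kurtz's construction of 1-generics [Ku].

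## 2. Conventions

All theories in our theorems include $\mathsf{PA}^-+I\Sigma_1$, relativized to any set parameter shown. Numbers, indices and stages range over the model. *Finite* means coded in the model, and *computable* means $\Delta_1$ with parameters. A set is *regular* if all its initial segments are finite.

If $I\Sigma_1(A)$ holds, the $\Delta_1(A)$ sets form a model of $\mathsf{RCA}_0$. Among these sets, the pointwise and setwise definitions of Turing reducibility agree. Thus Theorem A holds for either definition.

We repeatedly use the following consequence of $I\Sigma_1$, and its relativizations.

> **(S)** A bounded nondecreasing computable function is eventually constant.

In particular, if the number of events of some kind in a computable construction has a bound independent of the stage, those events eventually stop.

Write $\sigma\preceq\tau$ when $\tau$ extends $\sigma$, not necessarily properly. For a binary string $\sigma$, let $\Phi_e(\sigma)$ be the longest binary string $\rho$ with $|\rho|\le|\sigma|$ such that, for each $x<|\rho|$, program $e$ with oracle $\sigma$ outputs $\rho(x)$ within $|\sigma|$ steps. We call it the *$e$-value* of $\sigma$. This function is primitive recursive, and
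$$\sigma\preceq\tau\ \Longrightarrow\ \Phi_e(\sigma)\preceq\Phi_e(\tau).$$

For regular $A$, write $\Phi_e(A)=B$ if the strings $\Phi_e(\sigma)$, for $\sigma\prec A$, have unbounded lengths and union $B$. Under $I\Sigma_1(A)$, every $B\le_T A$ has this form. Every computable set has the form $\bigcup_s\Phi_n(0^s)$.

## 3. The construction for Theorem A

Sections 3 and 4 take place in $I\Sigma_1$.

### 3.1 The idea

We maintain a finite, very widely branching tree. At a node $\nu$ of level $n$ we attend to all $e\le n$, with no priority among them. Each child of $\nu$ keeps a bounded list of extensions with pairwise incomparable $e$-values.

If many children fill their lists, we prune so that the children of $\nu$ have pairwise incomparable $e$-values. Otherwise we direct $A$ through a child whose list is not full. The values on that list then compute $\Phi_e(A)$, provided that pruning higher in the tree never removes an entry.

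We simply forbid such pruning. Some nodes may then wait forever to prune. But the lists below a given node have few entries, so only a few of its children can be waiting, and $A$ can avoid them.

### 3.2 Parameters and a selection lemma

Define primitive recursively
$$
\ell_0=0,\qquad w(n,r)=(\ell_n+2)(n+2)^{\,n+1-r}\quad(0\le r\le n+1),
$$
$$
N_n=w(n,0),\qquad \ell_{n+1}=\ell_n+(n+1)N_n .
$$

The following selection lemma is standard.

**Lemma 1.** *Given $m$ finite antichains of strings, each of size at least $m$, one can choose one string from each so that the chosen strings are pairwise incomparable.*

*Proof.* Take a longest string occurring in any of the antichains. Choose it for one antichain containing it, and discard that antichain. Each remaining antichain has at most one member comparable with the chosen string, because such a member must be an initial segment of it. Delete these members and repeat. This procedure is primitive recursive. ∎

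### 3.3 Configurations

A *configuration* consists of a finite set $T$ of binary strings, called *nodes*, together with data attached to them. The empty string is a node, the *root*. The *level* of a node is the number of its proper initial segments in $T$, which are its *ancestors*. Its *children* are its minimal proper extensions in $T$. A *leaf* is a node without children.

A node $\nu$ of level $n$ carries a set $S(\nu)\subseteq\{0,\dots,n\}$ and a list $L(\nu,e)$ for each $e<n$. We maintain two invariants.

* **(I1)** If $\nu$ is a leaf, then $S(\nu)=\varnothing$. Otherwise $\nu$ has exactly $w(n,|S(\nu)|)$ children, and for every $e\in S(\nu)$ their $e$-values are pairwise incomparable.
* **(I2)** The list $L(\nu,e)$ has at most $N_{n-1}$ entries. They are nodes of $T$ extending $\nu$, and their $e$-values are pairwise incomparable.

The list $L(\nu,e)$ is *full* if it has $N_{n-1}$ entries. A new node always starts with empty $S$ and empty lists.

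A node $\nu$ of level $n$ **requests** $e$ if $e\le n$, $e\notin S(\nu)$, and at least $w(n,|S(\nu)|+1)$ of its children $\mu$ have $L(\mu,e)$ full.

A node $\nu$ is **locked** if some list carried by an ancestor of $\nu$ has an entry extending $\nu$. The lists carried by $\nu$ itself do not count.

An unlocked node $\nu$ of level $n$ that requests $e$ can **act**, as follows. Put $m=w(n,|S(\nu)|+1)$.

1. Choose $m$ children $\mu_1,\dots,\mu_m$ whose lists for $e$ are full. These lists have $N_n\ge m$ entries each.
2. By Lemma 1, choose entries $\eta_j\in L(\mu_j,e)$ with pairwise incomparable $e$-values. Choose leaves $\lambda_j\succeq\eta_j$.
3. Delete all nodes properly extending $\nu$, with their data. Add $\lambda_10,\dots,\lambda_m0$ as the new children of $\nu$.
4. Put $e$ into $S(\nu)$, and empty all lists carried by $\nu$.

An action preserves (I1). The new children have incomparable $e$-values by choice. They extend distinct old children, so they also have incomparable $d$-values for every $d$ previously in $S(\nu)$.

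An action also preserves (I2). No list of an ancestor contains a deleted node, because $\nu$ was unlocked. No list of a node incomparable with $\nu$ contains one either. All other lists have been emptied or discarded.

### 3.4 Stages

At stage $0$, the root is the only node. Each stage $s>0$ has three steps. All choices are made in a fixed primitive recursive order.

**Step 1: growth.** Give each leaf $\lambda$, of level $n$ say, the $N_n$ children $\lambda0^j1$ for $j<N_n$.

**Step 2: updating.** For each list $L(\mu,e)$, go once through the nodes $\eta\succeq\mu$.

* If $\Phi_e(\eta)$ properly extends the $e$-value of an entry, replace that entry by $\eta$, in the same position.
* If $\Phi_e(\eta)$ is incomparable with the $e$-values of all entries, and the list is not full, append $\eta$.
* Otherwise do nothing.

**Step 3: actions.** As long as some unlocked node makes a request, let one such node act.

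Step 3 terminates. Nodes created during this step are leaves and make no requests, and each older node of level $n$ acts at most $n+1$ times.

Steps 1 and 2 also preserve (I1) and (I2). The construction is primitive recursive, so the invariants follow by induction on a primitive recursive predicate. Let $T_s$ be the configuration at the end of stage $s$.

We record two further properties.

> **(P)** Every newly created node properly extends a leaf of each earlier configuration.

Indeed, each new node properly extends a leaf of the immediately preceding configuration, and no surviving non-leaf ever becomes a leaf. It follows that a deleted node is never created again. The level of a node is constant while it exists.

> **(U)** Immediately after Step 2, if $L(\mu,e)$ is not full, then the $e$-value of every node $\eta\succeq\mu$ is an initial segment of the $e$-value of some entry of $L(\mu,e)$.

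This holds for $\eta$ just after $\eta$ is processed, and later replacements only extend the values of entries.

## 4. Verification of Theorem A

At the end of stage $s$, call a child $\mu$ of a level-$n$ node $\nu$ **good** if:

* **(G1)** for every $e\le n$ with $e\notin S(\nu)$, the list $L(\mu,e)$ is not full;
* **(G2)** $\mu$ makes no request;
* **(G3)** $\mu\not\preceq\Phi_n(0^s)$.

**Lemma 2.** *At the end of every stage, the root makes no request, and every non-leaf that makes no request has a good child.*

*Proof.* After Step 3, every requesting node is locked. The root cannot be locked.

Let $\nu$ be a non-leaf of level $n$ that makes no request, and put $r=|S(\nu)|$. We first show that at least $\ell_n+2$ children satisfy (G1). If $r=n+1$, there are exactly $\ell_n+2$ children and (G1) is vacuous. If $r\le n$, then for each $e\le n$ outside $S(\nu)$, fewer than $w(n,r+1)$ children have a full list for $e$. So the number satisfying (G1) is at least
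$$
w(n,r)-(n+1)w(n,r+1)=w(n,r+1)\ge\ell_n+2 .
$$

A child that fails (G2) is locked. It is therefore extended by an entry of a list carried by $\nu$ or by an ancestor of $\nu$. These lists have at most
$$\sum_{i=1}^{n} iN_{i-1}=\ell_n$$
entries in total. Each entry extends at most one child, so at most $\ell_n$ children fail (G2).

Finally, the children are pairwise incomparable, so at most one fails (G3). ∎

Define the *path at stage $s$* as follows. Let $\nu_{0,s}$ be the root. If $\nu_{n,s}$ is not a leaf, let $\nu_{n+1,s}$ be its leftmost good child. By Lemma 2 and (G2), this continues until it reaches a leaf.

### 4.1 Convergence

An *event* of a node $\nu$ of level $n$ is any of the following:

* its creation, or its receiving children in Step 1;
* an action by $\nu$;
* the appending of an entry to one of its lists;
* for $n>0$, the first stage $s$ during its existence at which $\nu\preceq\Phi_{n-1}(0^s)$.

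Replacing a list entry is not an event. Replacements may continue forever, and so locks may keep moving. However, requests and goodness depend on the lists only through their lengths.

Call a stage $s$ *$n$-stable* if no node of level at most $n+1$ has an event at any stage $t\ge s$.

**Lemma 3.** *The number of events of nodes of level at most $n+1$ is bounded by a primitive recursive function of $n$. Hence there is an $n$-stable stage. From any such stage on, the nodes $\nu_{0,s},\dots,\nu_{n,s}$ are defined and constant, as are their sets $S$ and the lengths of their lists.*

*Proof.* Consider the construction up to an arbitrary stage. A node of level $n$ receives children in Step 1 at most once, and acts at most $n+1$ times. It thus has at most $(n+2)N_n$ children during its existence. By induction on $n$ within this finite history, at most $c_n$ nodes of level $n$ are created, where
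$$c_0=1,\qquad c_{n+1}=(n+2)N_nc_n .$$
Each of the $n$ lists of a level-$n$ node is emptied at most $n+1$ times, so at most $(n+2)N_{n-1}$ entries are appended to it. This gives the required bound. An $n$-stable stage exists by (S).

From such a stage on, no node of level at most $n+1$ is created or deleted, since deletion requires an action at a lower level. The sets $S$ and the list lengths of these nodes are fixed. None of them is a leaf, since a leaf would receive children at the next stage. Thus requests and goodness at levels at most $n$ are fixed, and so is the path up to level $n$. ∎

Let $\nu_n$ be the final value of $\nu_{n,s}$, and let $S_n$ be the final value of $S(\nu_n)$. Put
$$A=\bigcup_n\nu_n .$$
Since $|\nu_n|\ge n$, this is a regular set. Its approximation $A_s$ is the last node of the path at stage $s$, followed by zeros.

For every $s$,
$$A\text{ extends a leaf of }T_s. \tag{1}$$
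To see this, take $n$ larger than the lengths of all nodes of $T_s$. Then $\nu_n$ is created after stage $s$, and (P) applies.

**Lemma 4.** *$A$ is not computable.*

*Proof.* If $A=\bigcup_s\Phi_n(0^s)$, then $\nu_{n+1}$ fails (G3) at all sufficiently large stages. This is impossible, since it is good at all such stages. ∎

### 4.2 The dichotomy

The next two lemmas use no induction relative to $A$.

**Lemma 5.** *Suppose $\Phi_e(A)=B$, and $e\notin S_n$ for some $n\ge e$. Then $B$ is computable.*

*Proof.* Let $s_0$ be $(n+1)$-stable. From stage $s_0$ on, the list $L(\nu_{n+1},e)$ changes only by replacements. By (G1), it is not full. For $s\ge s_0$, let $\rho_{i,s}$ be the $e$-value of its $i$th entry after Step 2 of stage $s$. Then
$$\rho_{i,s}\preceq\rho_{i,s+1},$$
and the strings $\rho_{i,s_0}$ are pairwise incomparable. Let $d$ bound the lengths of the $\rho_{i,s_0}$.

Take any $\beta\prec B$ with $|\beta|\ge d$. There is $m>n$ with $\beta\preceq\Phi_e(\nu_m)$. The node $\nu_m$ extends $\nu_{n+1}$ and is present throughout all sufficiently late stages. By (U), there are $i$ and $s\ge s_0$ with $\beta\preceq\rho_{i,s}$. Comparing lengths gives
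$$\rho_{i,s_0}\preceq\beta\prec B .$$

At most one $i$ satisfies $\rho_{i,s_0}\prec B$. Hence the same $i$ works for every $\beta$. For this $i$ we have $B=\bigcup_{s\ge s_0}\rho_{i,s}$, so $B$ is computable. ∎

**Lemma 6.** *Suppose $\Phi_e(A)=B$, and $e\in S_n$ for all $n\ge e$. Then $A\le_T B$.*

*Proof.* We use the string $\nu_e$ as a parameter. For a stage $s$ with $\nu_e\in T_s$, let
$$C_s=\{\lambda:\lambda\text{ is a leaf of }T_s,\ \nu_e\preceq\lambda,\ \Phi_e(\lambda)\prec B\}.$$
This finite set is computed from an initial segment of $B$, uniformly in $s$. By (1), it contains an initial segment of $A$.

To compute $A{\upharpoonright}x$, search for such an $s$ for which all members of $C_s$ have length at least $x$ and have the same first $x$ bits. Output those bits. Any output is correct.

To see that the search ends, take $n\ge\max(e,x)$ and an $n$-stable stage $s$. Suppose a leaf $\lambda$ of $T_s$ extends $\nu_e$ but not $\nu_n$. Then, for some $m$ with $e\le m<n$, it extends a child $\mu\ne\nu_{m+1}$ of $\nu_m$. Since $e\in S_m$, invariant (I1) says that $\Phi_e(\mu)$ is incomparable with $\Phi_e(\nu_{m+1})$, which is an initial segment of $B$. Thus $\lambda\notin C_s$. So every member of $C_s$ extends $\nu_n$, and $s$ is as required. ∎

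### 4.3 The jump and induction

No further requirements are needed to control the jump.

**Lemma 7.** *For every $\Sigma_1(A)$ formula $\psi(x)$, there is a function $e(x)$, primitive recursive in $x$ and the number parameters of $\psi$, such that*
$$\psi(x)\iff e(x)\in S_n\qquad\text{whenever }n\ge e(x). \tag{2}$$

*Proof.* Since $A$ is regular, $\psi(x)$ is equivalent to a formula $(\exists\sigma\prec A)\,\theta(\sigma,x)$ with $\theta$ primitive recursive. Let $e(x)$ be the program that, on input $y$, first searches for an initial segment $\sigma$ of its oracle with $\theta(\sigma,x)$, and then outputs the $y$th bit of its oracle.

If $\psi(x)$ holds, then $\Phi_{e(x)}(A)=A$. By Lemmas 4 and 5, $e(x)\in S_n$ for all $n\ge e(x)$.

If $\psi(x)$ fails, then $\Phi_{e(x)}(\nu_{n+1})$ is empty, and so is comparable with every string. Since $\nu_n$ has at least two children, (I1) gives $e(x)\notin S_n$. ∎

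*Proof of Theorem A.* Given a $\Sigma_1(A)$ formula $\psi$ and a number $b$, choose $n$ bounding $e(x)$ for all $x<b$. Since $S_n$ is finite, (2) shows that $\{x<b:\psi(x)\}$ is finite. This proves $I\Sigma_1(A)$, which is clause 1.

Every $B\le_T A$ therefore has the form $\Phi_e(A)$. Lemmas 4, 5 and 6 give clause 2.

For clause 3, apply Lemma 7 to the formula $x\in A'$. At stage $s$, guess that $x\in A'$ exactly when $\nu_{e(x),s}$ is defined and $e(x)\in S(\nu_{e(x),s})$. The guesses converge to the correct answer. They change only at stages with an event at level at most $e(x)+1$, so Lemma 3 bounds the number of changes.

In particular, every $\Sigma_1(A)$ predicate is $\Delta_2$. Hence every $\Sigma_k(A)$ predicate is $\Sigma_k$ for $k\ge2$, which proves the last assertion. ∎

The proof relativizes to any $X$ satisfying $I\Sigma_1(X)$, and gives a minimal cover of $X$. It also yields the first of the two separations mentioned in the introduction.

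**Corollary 8** ($I\Sigma_1$). *There is a superlow hyperimmune degree that computes no 1-generic. Consequently, some computable instance of 2IP has no solution computable in that degree.*

*Proof.* Work in the model of $\mathsf{RCA}_0$ formed by the sets computable from $A$.

For hyperimmunity we use the argument of [MM]. Let $c(n)$ be the least $s>n$ with $A_s{\upharpoonright}n=A{\upharpoonright}n$. Suppose a computable $h$ majorizes $c$. Given $x$, find $n>x$ such that $A_s(x)$ is constant for $n<s\le h(n)$. That constant is $A(x)$, contradicting Lemma 4.

If $G_0\oplus G_1\le_T A$ were 1-generic, then $G_0$ would be noncomputable and would not compute $G_1$. This contradicts minimality. Finally, [Ci] constructs a computable instance of 2IP each of whose solutions computes a 1-generic, provably in $\mathsf{RCA}_0$. ∎

## 5. Proof of Theorem B

Work in $\mathsf{RCA}_0+B\Sigma^0_2$. Fix a $\Sigma_2(X)$ formula $\chi(i)\equiv\exists u\,\forall v\,\theta(i,u,v)$ and a number $a$ such that
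$$\chi(0),\qquad \forall i\,(\chi(i)\to\chi(i+1)),\qquad \neg\chi(a).$$
Let $u_s(i)$ be the least $u\le s$ with $(\forall v\le s)\,\theta(i,u,v)$, or $s+1$ if there is none. This is nondecreasing in $s$. Say that *clock $i$ ticks* at stage $s>0$ if $u_s(i)\ne u_{s-1}(i)$. By (S), clock $i$ eventually stops ticking if and only if $\chi(i)$ holds.

Let $\varphi_k$ list the partial $X$-computable functions, and let $W_k$ list the $X$-c.e. sets of binary strings. We give one $X\oplus Y$-computable construction, with a variant for each part of the theorem. It builds finitely many candidates, and we show that one of them succeeds.

### 5.1 The construction

The *players* are the binary strings $x$ of length $a+1$. Player $x$ has a finite sequence $\sigma_x$ and a finite set $F_x$ of requirements already served. Both are initially empty. In (a), $\sigma_x$ is a sequence of numbers, and in (b) it is binary.

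There are *rounds* $i=0,\dots,a$. Round $i$ has a current bound $b_i$, a current bit $p_i$, and a current *race*. For $i\le a+1$, let $P_i$ be the set of players extending $p_0\cdots p_{i-1}$. Round $i$ *holds* the players in $P_i\setminus P_{i+1}$. At the end of each stage, exactly one player is not held.

**Starting a race.** When round $i$ starts a race at stage $t$, its *entrants* are the pairs $(x,k)$ with $x\in P_i$, $k<b_i$ and $k\notin F_x$. The *finishing time* of $(x,k)$ is the least $v$, if any, such that:

* in (a), $\varphi_k$ converges within $v$ steps on every input at most $t$;
* in (b), $W_k$ enumerates within $v$ steps an extension of the present value of $\sigma_x$.

The *winner* is the entrant with least finishing time, with ties broken in a fixed order. If no entrant finishes, there is no winner.

After the race has been specified, we reset $p_i$:

* in (a), $p_i=Y(n)$, where $n$ is the number of races previously started in round $i$;
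* in (b), $p_i=Y((a+1)t+i)$.

To *initialize* round $i$ at stage $t$ means to set $b_i=t$ and start a new race. Several rounds are always initialized in increasing order.

**Stages.** At stage $0$, initialize all rounds. At stage $s>0$, find the least $i\le a$ such that clock $i$ ticks, or the current race of round $i$ has a winner with finishing time at most $s$. If there is no such $i$, do nothing.

If clock $i$ ticks, initialize all rounds $j\ge i$.

Otherwise, the race of round $i$ is *completed*. Let $(x,k)$ be its winner. If round $i$ holds $x$, we *serve* $(x,k)$ by putting $k$ into $F_x$ and extending $\sigma_x$:

* in (a), append $\varphi_k(|\sigma_x|)+1$;
* in (b), replace $\sigma_x$ by the extension found in $W_k$.

If round $i$ does not hold $x$, that is, if $x(i)=p_i$, the race is *wasted*. In either case, start a new race in round $i$ and initialize all rounds $j>i$.

Service is well defined. While a race of round $i$ is current, only players in $P_{i+1}$ are served. So the sequence of a player held by round $i$ has not changed since the race started, at stage $t$ say. In (a), its length is at most $t$, because at most one service occurs per stage.

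### 5.2 Rounds settle

We first define the tree for (b). Let $U_{i,t}$ be the class of oracles $Y$ for which the first $\langle i,t\rangle+2$ races started in round $i$ at stages $\ge t$ all exist, are completed, and are wasted. These classes are uniformly effectively open relative to $X$.

The winner of a race, if it exists, is determined by the bits of $Y$ preceding the bit read at the start of that race. So at most one value of that bit allows the race to be wasted. It follows that $U_{i,t}$ has measure at most $2^{-\langle i,t\rangle-2}$.

This is a finite counting argument, valid in $\mathsf{RCA}_0$. The construction through stage $s$ can be run on any string of length $(a+1)(s+1)$. Let $Q$ be the set of such strings that witness membership in $U_{i,t}$. In the tree of initial segments of members of $Q$, each member of $Q$ passes through at least $\langle i,t\rangle+2$ nodes with only one successor. Hence $Q$ has measure at most $2^{-\langle i,t\rangle-2}$.

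The strings whose runs witness membership in no $U_{i,t}$ thus form an $X$-computable tree containing at least half the strings of each length. From now on, assume in (b) that $Y$ is a path through this tree, and in (a) that $Y\not\le_T X$.

**Lemma 9.** *If round $i$ is not initialized after some stage, then it has a last race.*

*Proof.* The values $P_i$ and $b_i$ are eventually constant. By (S), so is the set
$$\{(x,k):k<b_i,\ k\in F_x\}.$$
Suppose there is no last race. Then all sufficiently late races of round $i$ have the same entrants, and all are completed and wasted.

In (b), this puts $Y$ in some $U_{i,t}$, a contradiction.

In (a), consider a sufficiently late race, started at stage $t$. Its winner and the winner's finishing time $v$ can be computed from $t$ and $X$, using the fixed set of entrants as a parameter. The next race of round $i$ starts at stage $\max(t+1,v)$. So the sequence of winners $(x_n,k_n)$ is $X$-computable from some $n$ on. These races are wasted, and hence
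$$Y(n)=x_n(i)$$
for all large $n$. This gives $Y\le_T X$, a contradiction. ∎

Let $J$ be the class of $i\le a$ such that round $i$ is not initialized after some stage. We do not assume that $J$ is a set. For $i\in J$, let $b_i^*$ and $P_i^*$ be the final values of $b_i$ and $P_i$. Thus $b_i^*$ is the last stage at which round $i$ is initialized.

**Lemma 10.** *The numbers $b_i^*$, for $i\in J$, are unbounded. Some player belongs to $P_i^*$ for every $i\in J$.*

*Proof.* We have $0\in J$ because $\chi(0)$ holds. Suppose $i\in J$. Every tick of clock $i$ initializes round $i$, so $\chi(i)$ holds. Therefore $i<a$ and $\chi(i+1)$ holds. Round $i+1$ is initialized only when its clock ticks or round $i$ starts a race. By Lemma 9, $i+1\in J$.

If all the $b_i^*$ were at most $b$, then $J$ would be defined by the $\Pi^0_1$ formula "$i\le a$ and round $i$ is not initialized after stage $b$". But $J$ contains $0$, is closed under successor, and is bounded. This contradicts $\Pi^0_1$ induction.

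For the second assertion, note that a player outside some $P_i^*$ is held at all sufficiently late stages. If this were true of every player, $B\Sigma^0_2$ would give a stage at which all players are held. There is no such stage. ∎

### 5.3 The surviving player

Fix a player $x$ as in Lemma 10. Given $k$, choose $i\in J$ with $b_i^*>k$. The last race of round $i$ has no winner, since otherwise another race would eventually start. Hence either $(x,k)$ was served before that race started, or $(x,k)$ is an entrant that never finishes.

In (a), it follows that $(x,k)$ is served whenever $\varphi_k$ is total. Such indices $k$ are unbounded, and $k$ can be served only after stage $k$. So the lengths of $\sigma_x$ are unbounded, and its values have as their union a total function $f\le_T X\oplus Y$. For each total $\varphi_k$, there is $n$ with $f(n)>\varphi_k(n)$. The $X$-computable functions are closed under finite modification, so none of them dominates $f$.

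In (b), it follows that for each $k$, some value of $\sigma_x$ either belongs to $W_k$ or has no extension in $W_k$. Applying this to the set of strings of length at least $n$ shows that the lengths of $\sigma_x$ are unbounded. The union of its values is therefore an $X\oplus Y$-computable set that is 1-generic relative to $X$. This proves Theorem B. ∎

A failure of $\Sigma_2(X)$ induction persists when another set is joined to $X$. Let AST be the statement that for every $X$ there is $Y\not\le_T X$. The omitting partial types principle OPT is equivalent over $\mathsf{RCA}_0$ to the existence of a hyperimmune set relative to every set [HSS]. With the equivalences of [CDI, Ci], Theorem B gives the following.

**Corollary 11.** *Over $\mathsf{RCA}_0+B\Sigma^0_2+\neg I\Sigma^0_2$, AST implies OPT, and WWKL implies 1-GEN, FIP and 2IP.*

All these implications fail in suitable $\omega$-models. Theorem A shows that Theorem B(a) cannot be strengthened to produce a 1-generic. In any model of $B\Sigma_2+\neg I\Sigma_2$, the set $A$ is noncomputable, preserves $B\Sigma_2$, and computes no 1-generic.

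## 6. Proof of Corollary C

Theorem B(a) gives (2)⇒(1), and Corollary 11 gives (3)⇒(1). For the converses, we check that the usual forcing with trees [JS; Si, §IX.2] preserves $I\Sigma_2$.

Let $(M,Z)$ be a countable model of $I\Sigma_2(Z)$, and fix an unbounded $Z$-computable binary tree. Conditions are its unbounded $Z$-computable subtrees. We build a descending $\omega$-sequence of conditions that meets the following countably many requirements. In each case, $T$ denotes the current condition.

*Regularity.* Given $n\in M$, use $B\Sigma_1(Z)$ to pass to a condition with only one node of length $n$. The sequence will then determine a regular path $G$.

*Domination.* Fix an oracle program $e$. Suppose that for some input, the nodes $\sigma\in T$ on which $e$ does not halt within $|\sigma|$ steps, with oracle $Z\oplus\sigma$, form an unbounded tree. Then pass to that tree, forcing partiality. Otherwise, for each input we can $Z$-computably find a level of $T$ on which all these computations halt. The maximum output gives a $Z$-computable bound for the function computed from $Z\oplus G$.

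*Induction.* Fix $b\in M$ and a $\Sigma_2$ formula
$$\psi(x)\equiv\exists y\,(\forall\tau\prec G)\,\theta(x,y,\tau),$$
where $\theta$ is $Z$-computable. Call a finite $F\subseteq[0,b)$ *attainable* if, for some finite sequence $(y_x)_{x\in F}$, the tree
$$\{\sigma\in T:(\forall x\in F)(\forall\tau\preceq\sigma)\,\theta(x,y_x,\tau)\}$$
is unbounded. Attainability is $\Sigma_2(Z)$, so there is an attainable $F$ of maximum size. Pass to a tree witnessing this. Then $\psi(x)$ holds for all $x\in F$. If it held for another $x<b$, the initial segments of $G$ would show that $F\cup\{x\}$ is attainable. Hence $\{x<b:\psi(x)\}=F$.

Thus $(M,Z\oplus G)$ satisfies $\Sigma_2$ induction, and every total $Z\oplus G$-computable function is majorized by a $Z$-computable one.

Starting from $M\models I\Sigma_2$, iterate this $\omega$ times, treating every tree that appears. We obtain a model of $\mathsf{WKL}_0+I\Sigma^0_2$ with first-order part $M$ in which every function is majorized by a computable function. It contains a noncomputable set, which gives (2). It contains no 1-generic, because no computable function majorizes the increasing enumeration of a 1-generic set. So FIP fails by [CDI], which gives (3). ∎

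By the completeness and Löwenheim–Skolem theorems, the first-order consequences of $\mathsf{WKL}_0+B\Sigma^0_2+\neg\mathrm{FIP}$ are exactly those of $I\Sigma_2$.

**Remark.** Theorem A does not settle the minimal $\alpha$-degree problem. Our construction thins the children of a node only finitely often. With infinitely many requirements at a node, no children need survive at a limit stage.
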